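\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\N{\mathbb N}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\e{{\rm e}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{\bf An elementary example of a composition operator with small
approximation numbers on the Hardy space of the bidisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} Li, Queff\'elec and Rodr\'iguez-Piazza proved that a
truly $2$-dimensional self-map $\Phi$ of the bidisk can satisfy both
$\|\Phi\|_\infty = 1$ and $a_n(C_\Phi) \leq \alpha\,\e^{-\beta\sqrt n}$ on
$H^2(\D^2)$. We give a short proof of this theorem, with an explicit symbol for
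which it suffices to truncate the Taylor series at the origin and to sum two
geometric series. The same computation gives, in every dimension $d \geq 2$, an
example touching the distinguished boundary.
\medskip

\noindent\emph{Key-words}\/: approximation numbers; bidisk; composition
operator; distinguished boundary; Hardy space.
\medskip

\noindent\emph{MSC~2020 numbers} -- \emph{Primary}\/: 47B33 --
\emph{Secondary}\/: 32A35 -- 47B06

\section{Introduction and notation}

\subsection{Introduction}

This note gives a simple proof of the main theorem of \cite{LQR-bidisk}, on the
decay of the approximation numbers of composition operators
$C_\Phi f = f \circ \Phi$ in two variables.
\smallskip

For a bounded operator $T$ on a Hilbert space, the \emph{approximation number}
$a_n(T)$ is the distance, in operator norm, from $T$ to the operators of rank
$< n$. In $d$ variables, the decay of these numbers is measured by:
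\[
\beta_d^-(T) = \liminf_{n\to\infty}\,[a_{n^d}(T)]^{1/n}, \qquad
\beta_d^+(T) = \limsup_{n\to\infty}\,[a_{n^d}(T)]^{1/n}.
\]

On $H^2(\D)$, Li, Queff\'elec and Rodr\'iguez-Piazza showed in \cite{LQR-disk}
that $\beta_1^+(C_\Phi) < 1$ exactly when $\|\Phi\|_\infty < 1$. With Bayart,
they proved in \cite{BLQR} that $\|\Phi\|_\infty < 1$ still implies
$\beta_d^+(C_\Phi) < 1$ on $H^2(\D^d)$. The main theorem of \cite{LQR-bidisk}
(Theorem~5.12 there) says that the converse fails for $d = 2$, even for a
symbol whose image has interior points.
\smallskip

We know of two earlier proofs. The original one takes a symbol
$\big(\phi(z_1), \psi(z_1)\,h(z_2)\big)$ built from a lens map, and reduces the
problem to a direct sum of weighted composition operators in one variable. The
summands are estimated through Gelfand numbers, with Blaschke products,
pseudo-hyperbolic estimates and Carleson's embedding theorem. The second proof,
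by the same authors (\cite{LQR-extremal}, Theorem~6.1), yields a symbol which
even touches the distinguished boundary. It uses the cusp map, a splitting of
the pull-back measure into three parts, a covering of the cusp by disks, and
vanishing conditions at the centers of these disks.
\smallskip

The proof below needs none of these tools. It goes back to the method of
\cite{BLQR} for the easy case $\|\Phi\|_\infty < 1$: keep finitely many terms
of the Taylor series of $f$, and bound the remainder pointwise. Two further
ideas are borrowed. The first, from \cite{LQR-bidisk}, is to take a triangular
symbol whose weight $\psi$ vanishes at the contact point, so that higher powers
of $z_2$ require less rank. The second, from \cite{LQR-extremal}, is to
approach the boundary at logarithmic speed. Our contribution is a choice of
$\phi$ and $\psi$, and of fewer than $3n^2$ monomials, for which plain
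truncation already has error ${\rm O}(\e^{-n})$.
\medskip

Section~\ref{sec: prelim} defines the two functions and the set of monomials.
Section~\ref{sec: triangular} proves the theorem, including the lower bound
$\beta_2^-(C_\Phi) > 0$, which \cite{LQR-bidisk} quotes from \cite{BLQR}.
Section~\ref{sec: distinguished} is a complement: it recovers the existence
result of \cite{LQR-extremal} and extends it to all $d \geq 2$. No result of
the cited papers is used in the proofs.

\subsection{Notation}

Throughout, $\D$ is the open unit disk, $\T$ the unit circle, and
$\N = \{0, 1, \ldots\}$. Logarithms and powers are principal ones. A
holomorphic function $f(z) = \sum_\nu c_\nu z^\nu$ on $\D^d$ belongs to
$H^2(\D^d)$ when:
\[
\|f\|_2^2 := \sum_{\nu \in \N^d} |c_\nu|^2
= \sup_{0<r<1} \int_{\T^d} |f(r\xi)|^2 \, dm(\xi) < \infty ,
\]
$m$ being the normalized Haar measure. The first expression gives
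$|c_\nu| \leq \|f\|_2$. By the second, if $g$ is holomorphic and
$|g| \leq |f|$ on $\D^d$, then $\|g\|_2 \leq \|f\|_2$.

For an analytic map $\Phi = (\Phi_1, \ldots, \Phi_d) \colon \D^d \to \D^d$, we
put $\|\Phi\|_\infty = \max_i \|\Phi_i\|_\infty$. As in \cite{LQR-bidisk},
$\Phi$ is called \emph{truly $d$-dimensional} when its image has interior
points. By the inverse function theorem, this holds whenever its Jacobian
determinant is not identically zero.

\section{Preliminary results} \label{sec: prelim}

For $z \in \D$, let:
\begin{equation} \label{def}
L(z) = 1 + \frac18 \log \frac{2}{1-z}\,, \qquad
\phi = \e^{-4/\sqrt L}, \qquad \psi = \e^{-2L}.
\end{equation}
Since $2/(1-z)$ has positive real part and modulus $> 1$, we have $\Re L > 1$
and $|\Im L| < \pi/16$. In particular, $\phi$ and $\psi$ are holomorphic in
$\D$. All remainders will be dominated by:
\[
G(z) = \e^{3L(z)} = \e^3 \Big( \frac{2}{1-z} \Big)^{3/8},
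\]
which belongs to $H^2(\D)$ because $3/8 < 1/2$.

\begin{lemma} \label{size}
Let $z \in \D$, $x = \Re L(z)$, $u = \e^{-1/\sqrt x}$ and $v = \e^{-x}$. Then:
\[
|\phi(z)| \leq u^2, \qquad |\psi(z)| = v^2, \qquad |G(z)| = v^{-3}, \qquad
1 - u \geq \frac{1}{1 + \sqrt x} \geq v .
\]
\end{lemma}

\begin{proof}
We have $|L| \leq 2x$ and $(\Re \sqrt L)^2 = (|L| + x)/2 \geq x$, so that:
\[
\Re \frac{1}{\sqrt L} = \frac{\Re \sqrt L}{|L|} \geq \frac{1}{2\sqrt x}\,.
\]
This is the bound for $\phi$. The two equalities are immediate. The last two
inequalities follow from $\e^{1/\sqrt x} \geq 1 + 1/\sqrt x$ and
$\e^x \geq 1 + x \geq 1 + \sqrt x$.
\end{proof}

The exponents of the monomials that we keep form the set:
\[
I_n = \{ (j,k) \in \N^2 \,;\ k < n \text{ and } (k+1)\,j^2 < n^3 \},
\qquad n \geq 1 .
\]

\begin{lemma} \label{count}
The set $I_n$ has fewer than $3n^2$ elements. If
$(j,k) \in \N^2 \setminus I_n$, then, with the notation of Lemma~\ref{size}:
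\begin{equation} \label{key}
|\phi(z)|^j \, |\psi(z)|^k \leq \frac{\e^{-n}}{v}\, u^j v^k .
\end{equation}
\end{lemma}

\begin{proof}
Counting the values of $j$ for each $l = k+1$, we get:
\[
|I_n| \leq \sum_{l=1}^n \Big( 1 + \frac{n^{3/2}}{\sqrt l} \Big)
< n + 2n^2 \leq 3n^2 .
\]
Next, put $A = j/\sqrt x$ and $B = (k+1)\,x$. If $A < n$ and $B < n$, then
$k < n$ and $(k+1)\,j^2 = A^2 B < n^3$, that is, $(j,k) \in I_n$. Outside $I_n$
we therefore have $u^j v^{k+1} = \e^{-A-B} \leq \e^{-n}$. Since
$|\phi(z)|^j |\psi(z)|^k \leq (u^j v^k)^2$, this gives \eqref{key}.
\end{proof}

\section{The triangular case} \label{sec: triangular}

\subsection{Lower bound}

For compact $C_\Phi$, the next lemma is contained in \cite{BLQR}, Theorem~3.1.
It serves only for the assertion $\beta_d^- > 0$. Like the second proof given
in that paper, ours starts from a small polydisk inside the image, but Cauchy's
inequalities replace interpolation.

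\begin{lemma} \label{lower}
Let $\Phi \colon \D^d \to \D^d$ be analytic, with Jacobian determinant not
identically zero. If $C_\Phi$ is bounded on $H^2(\D^d)$, then
$\beta_d^-(C_\Phi) > 0$.
\end{lemma}

\begin{proof}
The Jacobian is non-zero somewhere in $\frac12 \D^d$, so $\Phi(\frac12 \D^d)$
contains a closed polydisk $Q$ of some radius $r \in (0,1)$. Let $p$ be a
polynomial of degree $< n$ in each variable. Expanding $p$ at the center of $Q$
and using Cauchy's inequalities, we obtain:
\[
\|p\|_2 \leq \sup_{\D^d} |p|
\leq \Big( \sum_{j<n} (2/r)^j \Big)^d \sup_Q |p|
\leq (2/r)^{dn} \sup_{\frac12 \D^d} |p \circ \Phi|
\leq (2/r)^{dn} \, 2^d \, \|C_\Phi p\|_2 .
\]
These polynomials form a space of dimension $n^d$, so every operator of rank
$< n^d$ annihilates one of them of norm $1$. Hence
$a_{n^d}(C_\Phi) \geq 2^{-d} (r/2)^{dn}$.
\end{proof}

\subsection{The main result}

Here is Theorem~5.12 of \cite{LQR-bidisk}, with a new symbol and an explicit
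exponent.

\begin{theorem} \label{main}
With $\phi$ and $\psi$ as in \eqref{def}, the formula
\[
\Phi(z_1, z_2) = \big( \phi(z_1), \psi(z_1)\, z_2 \big)
\]
defines an analytic self-map of $\D^2$ with the following properties:
\smallskip

$1)$ $C_\Phi$ is a bounded and compact operator on $H^2(\D^2)$;
\smallskip

$2)$ $\|\Phi\|_\infty = 1$, the map $\Phi$ is truly $2$-dimensional, and
$\beta_2^-(C_\Phi) > 0$;
\smallskip

$3)$ there is a constant $\alpha$ such that
$a_N(C_\Phi) \leq \alpha \, \e^{-\sqrt{N/3}}$ for all $N \geq 1$; hence
$\beta_2^+(C_\Phi) \leq \e^{-1/\sqrt 3} < 1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{size}, $|\phi| < 1$ and $|\psi| < 1$, so $\Phi$ maps $\D^2$ into
itself. For $f = \sum c_{j,k} \, z_1^j z_2^k \in H^2(\D^2)$, put:
\[
(R_n f)(z) = \sum_{(j,k) \in I_n} c_{j,k} \, \phi(z_1)^j \, \psi(z_1)^k \, z_2^k .
\]
This defines a bounded operator on $H^2(\D^2)$, of rank $< 3n^2$.

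Let $\|f\|_2 \leq 1$, so that $|c_{j,k}| \leq 1$. Fix $z \in \D^2$, and let
$u, v$ be the numbers attached to $z_1$ in Lemma~\ref{size}. By \eqref{key}:
\[
|f(\Phi(z)) - (R_n f)(z)|
\leq \frac{\e^{-n}}{v} \sum_{j,k \geq 0} u^j v^k
= \frac{\e^{-n}}{v\,(1-u)(1-v)}
\leq \frac{\e^{-n}}{v^3} = \e^{-n} \, |G(z_1)| ,
\]
since $1 - u \geq v$ and $v \leq 1/2$. Consequently
$f \circ \Phi \in H^2(\D^2)$ and:
\begin{equation} \label{approx}
\|C_\Phi - R_n\| \leq \|G\|_2 \, \e^{-n} .
\end{equation}
This proves $1)$. For $N \geq 3$, take for $n$ the integer part of
$\sqrt{N/3}$. Then $R_n$ has rank $< N$, and \eqref{approx} gives
$a_N(C_\Phi) \leq \e\,\|G\|_2 \, \e^{-\sqrt{N/3}}$. Enlarging the constant to
cover $N = 1, 2$, we get $3)$.

Finally, $L(r) \to +\infty$ as $r \to 1^-$, so $\phi(r) \to 1$ and
$\|\Phi\|_\infty = 1$. In particular $\phi$ is not constant. As $\psi$ has no
zero, the Jacobian $\phi'(z_1)\,\psi(z_1)$ is not identically zero. Thus $\Phi$
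is truly $2$-dimensional, and Lemma~\ref{lower} completes the proof of $2)$.
\end{proof}

\subsection{Some remarks}

{\bf 1.} Like the symbol of \cite{LQR-bidisk}, ours extends continuously to the
closed bidisk. Indeed, $L$ is continuous on $\overline\D \setminus \{1\}$ and
$\Re L(z) \to +\infty$ as $z \to 1$. Hence $\phi$ and $\psi$ belong to the disk
algebra, with $\phi(1) = 1$ and $\psi(1) = 0$.
\medskip

{\bf 2.} In \cite{LQR-bidisk}, the factor $z_2$ may be replaced by $h(z_2)$,
where $h$ has orthogonal powers. Here any non-constant analytic
$h \colon \D \to \D$ will do, with the same proof, since the pointwise estimate
only uses $|h| \leq 1$.
\medskip

{\bf 3.} The simplification depends on the change of symbol, and we do not
reprove the estimate for the particular map of \cite{LQR-bidisk}. The powers of
its first component decay only polynomially in $H^2$, so truncation at the
origin cannot work for it. The square root in \eqref{def} also has a purpose.
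Without it, our argument would lead to the conditions $k < n$ and
$(k+1)\,j < n^2$, which allow about $n^2 \log n$ monomials.

\section{The distinguished boundary} \label{sec: distinguished}

We now insert the same two functions into a perturbation of the diagonal map.
This form of symbol comes from \cite{LQR-extremal}, where it is used for
$d = 2$ with the cusp map.

\begin{theorem} \label{distinguished}
Let $d \geq 2$ and:
\[
\Psi(z) = \Big( \phi(z_1),\ \phi(z_1) + \tfrac12 \psi(z_1)\, z_2,\ \ldots,\
\phi(z_1) + \tfrac12 \psi(z_1)\, z_d \Big) .
\]
Then $\Psi$ is a truly $d$-dimensional self-map of $\D^d$, continuous on the
closed polydisk, and $\Psi(1, \ldots, 1) = (1, \ldots, 1)$. The operator
$C_\Psi$ is compact on $H^2(\D^d)$, and:
\[
0 < \beta_d^-(C_\Psi) \leq \beta_d^+(C_\Psi) \leq \exp(-3^{-1/d}) < 1 .
\]
\end{theorem}

\begin{proof}
Let $x, u, v$ be attached to $z_1$ as in Lemma~\ref{size}. Since
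$|\phi(z_1)| + \frac12 |\psi(z_1)| < u + v \leq 1$, the map $\Psi$ sends $\D^d$
into itself. Its Jacobian is $\phi'(z_1)\,[\psi(z_1)/2]^{d-1} \not\equiv 0$.
Its continuity and its value at $(1, \ldots, 1)$ follow from Remark~1.

For $f \in H^2(\D^d)$, $t = (t_2, \ldots, t_d)$ and $|s| + \max_i |t_i| < 1$,
the binomial formula gives an absolutely convergent expansion:
\[
f(s, s + t_2, \ldots, s + t_d)
= \sum_{j \in \N,\ \kappa \in \N^{d-1}} b_{j,\kappa}(f) \, s^j t^\kappa .
\]
Each $b_{j,\kappa}(f)$ is a finite linear combination, with non-negative
weights, of Taylor coefficients of $f$. For $\|f\|_2 \leq 1$, we thus have
$|b_{j,\kappa}(f)| \leq M_{j,\kappa}$, where $M_{j,\kappa}$ is obtained by
replacing all these Taylor coefficients by $1$:
\[
\sum_{j,\kappa} M_{j,\kappa} \, s^j t^\kappa
= \frac{1}{1-s} \prod_{i=2}^d \frac{1}{1 - s - t_i}\,.
\]
With $|\kappa| = \kappa_2 + \cdots + \kappa_d$, put:
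\[
(S_n f)(z) = \sum_{(j, |\kappa|) \in I_n} b_{j,\kappa}(f) \, \phi(z_1)^j \,
[\psi(z_1)/2]^{|\kappa|} \, z_2^{\kappa_2} \cdots z_d^{\kappa_d} .
\]
For each $k < n$, at most $n^{d-2}$ indices $\kappa$ satisfy $|\kappa| = k$, so
$S_n$ is a bounded operator of rank $< 3n^d$. For $\|f\|_2 \leq 1$,
\eqref{key} and Lemma~\ref{size} give:
\begin{align*}
|f(\Psi(z)) - (S_n f)(z)|
& \leq \frac{\e^{-n}}{v} \sum_{j,\kappa} M_{j,\kappa} \, u^j (v/2)^{|\kappa|}
= \frac{\e^{-n}}{v\,(1-u)\,(1 - u - v/2)^{d-1}} \\
& \leq 2^{d-1} \, \e^{-n} \, \e^x (1 + \sqrt x)^d
\leq K_d \, \e^{-n} \, |G(z_1)| ,
\end{align*}
where $K_d = 2^{d-1} \sup_{y \geq 1} \e^{-2y} (1 + \sqrt y)^d < \infty$. Hence
$C_\Psi$ is bounded and compact, and
$a_{3n^d}(C_\Psi) \leq K_d \, \|G\|_2 \, \e^{-n}$. Since approximation numbers
are non-increasing, this yields $\beta_d^+(C_\Psi) \leq \exp(-3^{-1/d})$. The
lower bound is Lemma~\ref{lower}.
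\end{proof}

\end{document}
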